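\documentclass[12pt,reqno]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Existence and Uniqueness of the Measure of
Maximal Entropy for the Teichm\"uller Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{intro}

An Abelian differential on a closed oriented surface $S$ of genus
$g\ge2$ consists of a complex structure $\sigma$ and a non-zero
holomorphic 1-form $\omega$, taken up to diffeomorphisms of $S$. The
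differentials of area 1 whose zeros have prescribed orders
$\kappa=(k_1,\dots,k_r)$ form the \emph{stratum} $\mathcal M_\kappa$.
The Teichm\"uller flow $\{g_t\}$ replaces $\omega$ by
$e^t\Re\omega+ie^{-t}\Im\omega$, and $\sigma$ by the structure in which
the new form is holomorphic. Throughout, $\HH$ is a connected component
of $\mathcal M_\kappa$.

Lebesgue measure in period coordinates gives rise to an invariant
measure on $\HH$. By the theorem of Masur \cite{masur} and Veech
\cite{veech,veechteich}, this measure is finite and ergodic. We write
$\mu_\kappa$ for its normalization. Its entropy was computed in
\cite{veechteich}:
\begin{equation}
\label{entropy}
h_{\mu_\kappa}(\{g_t\})=d,\qquad\text{where } d:=2g-1+r.
\end{equation}
We give a short proof of the following theorem of Bufetov and Gurevich
\cite{BG}.

\begin{theorem}
\label{maxentropy}
Every $\{g_t\}$-invariant Borel probability measure $\nu\ne\mu_\kappa$
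on $\HH$ satisfies $h_\nu(\{g_t\})<h_{\mu_\kappa}(\{g_t\})$. Thus the
flow has exactly one measure of maximal entropy, namely $\mu_\kappa$.
\end{theorem}

The proof in \cite{BG} uses Rauzy--Veech--Zorich induction and zippered
rectangles to pass to a suspension over a countable Markov shift. It
then establishes distortion estimates and applies the uniqueness theorem
of Buzzi and Sarig \cite{BS}. Hamenst\"adt \cite{ham} gave another
proof, which also covers quadratic differentials. Her Markov shift is
built from train tracks, and uniqueness again comes from \cite{BS}. The
entropy theory of partitions subordinate to invariant foliations has
also been adapted to this flow, in \cite[Appendix B]{EM}.

The proof below needs no Markov coding, thermodynamic formalism,
conditional measures on leaves, or contraction estimates. From
Teichm\"uller dynamics it takes only period coordinates, the elementary
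norm of Avila, Gou\"ezel and Yoccoz \cite{AGY}, the Masur--Veech
theorem, and formula (\ref{entropy}). The last two are inputs to
\cite{BG} as well, and Remark \ref{veechformula} recovers
(\ref{entropy}) by our method.

There are two steps. Theorem \ref{main} in Section \ref{returns} says
that an ergodic measure has entropy strictly less than $d$ if the
returns at time $t$ to some set of positive measure are described by
$o(e^{dt})$ linear maps. In Sections \ref{cover} and \ref{count} we
verify this for every ergodic $\nu\ne\mu_\kappa$. The idea is that each
of the linear maps occupies a box of volume at least $ce^{-dt}$, and
these boxes are disjoint. All points of a box stay close to one orbit
segment. If that segment is typical for $\nu$, then the whole box is
atypical for $\mu_\kappa$. So the total volume of the boxes tends to
zero by the ergodic theorem.

Several ingredients have earlier sources. The comparison of a competing
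measure with an ergodic measure satisfying a lower bound on dynamical
balls goes back to Bowen \cite{bowen}; see also Knieper \cite{knieper}.
To deal with non-compactness we induce the time-$\tau$ map on a fixed
set and take $\tau$ large. This device, with the entropy estimate for
return labels in Subsection \ref{proofmain}, appears in the work of Liu
and Liu \cite{LL} on manifolds of nonpositive curvature. They use it to
exclude measures on the singular set, and treat the other measures with
unstable partitions. Here it handles all measures at once. Lemma
\ref{linear} is a version for countable partitions of the fact that
coding a piecewise affine map by its pieces loses no entropy; see Buzzi
\cite[Section 2.1]{buzzi}. Lemma \ref{follow} expresses the
non-expansion property of the norm used by Avila and Gou\"ezel
\cite{AG}.

\section{Flows with piecewise linear returns}
\label{returns}

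We recall some standard facts. Let $\{g_t\}$ be a continuous flow on a
Polish space, preserving a Borel probability measure $\eta$. Then
$h_\eta(g_\tau)=\tau h_\eta(\{g_t\})$ for $\tau>0$ \cite{abramov}, and
the entropy of $\eta$ is the average of the entropies of its ergodic
components \cite{rokhlin}. If the flow is ergodic, so is the map
$g_\tau$ for all but countably many $\tau$ \cite{PS}.

Suppose that the iterates of a Borel set $E$ under $g_\tau$ cover almost
all of the space, as they do when $g_\tau$ is ergodic and $\eta(E)>0$.
Let $n(x)\ge1$ be the first return time of $x\in E$ under $g_\tau$. The
induced map $Tx=g_{n(x)\tau}x$ preserves the normalized restriction
$\eta_E$ of $\eta$ to $E$, and the formulas of Kac and Abramov
\cite{abramov} read
\begin{equation}
\label{kac}
\int n\,d\eta_E=\frac1{\eta(E)},\qquad
h_\eta(g_\tau)=\eta(E)\,h_{\eta_E}(T).
\end{equation}
These formulas require only that $\eta$ be invariant under $g_\tau$.

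\begin{theorem}
\label{main}
Let $\{g_t\}$ be a continuous flow on a manifold, with an ergodic
invariant probability measure $\eta$. Let $E$ be a Borel set with
$\eta(E)>0$ that lies in one chart, and use this chart to regard $E$ as
a subset of $\R^N$. Suppose that for all large $t$ there is a finite
family $\LL_t$ of linear maps of $\R^N$ such that

(i) if $x\in E$ and $g_tx\in E$, then $g_tx=Lx$ for some $L\in\LL_t$;

(ii) $\#\LL_t=o(e^{\beta t})$ as $t\to\infty$, where $\beta>0$ is a
constant.

\noindent Then $h_\eta(\{g_t\})<\beta$.
\end{theorem}

We first bound the entropy of a piecewise linear map by that of its
partition into linear pieces. We then apply this to the map induced by
$g_\tau$ on $E$. Recording the return time costs an amount of entropy
that is bounded independently of $\tau$, whereas the gain from (ii)
tends to infinity with $\tau$.

\subsection{Entropy of piecewise linear maps}

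For a map $T$ and a partition $\PP$, put
$\PP^j=\bigvee_{i=0}^{j-1}T^{-i}\PP$.

\begin{lemma}
\label{linear}
Let $T$ be a transformation of a Borel set $E\subset\R^N$ preserving a
probability measure $\lambda$. Let $\PP$ be a countable Borel partition
of $E$ such that $T$ agrees with a linear map on each element. Then
$h_\lambda(T)\le H_\lambda(\PP)$.
\end{lemma}

\begin{proof}
The complement of $k$ hyperplanes in $\R^N$ has at most $(k+1)^N$
components. This follows by induction, since the last hyperplane adds at
most as many components as the others cut it into. Consequently $k$
inequalities $\varphi_i(x)\ge c_i$, with $\varphi_i$ linear, have at
most $(k+1)^N$ patterns of truth values. Indeed, choose one point for
each pattern and decrease the $c_i$ slightly. The points keep their
patterns, and now lie in distinct components.

Let $\QQ$ be the partition of $E$ generated by $k$ closed half-spaces.
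On each element of $\PP^j$ the maps $T^0,\dots,T^{j-1}$ are linear, so
there the element of $\QQ^j$ containing a point is determined by $jk$
linear inequalities. Hence
\[
H_\lambda(\QQ^j)\le H_\lambda(\PP^j)+H_\lambda(\QQ^j\mid\PP^j)
\le jH_\lambda(\PP)+N\log(jk+1).
\]
Dividing by $j$ and letting $j\to\infty$ gives
$h_\lambda(T,\QQ)\le H_\lambda(\PP)$. An increasing sequence of such
partitions $\QQ$ generates the Borel $\sigma$-algebra, and along it
$h_\lambda(T,\QQ)\to h_\lambda(T)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{proofmain}

Fix $\delta>0$ with $\log2+\eta(E)\log\delta<0$. Choose $\tau>0$ such
that $g_\tau$ is ergodic and such that, for all $t\ge\tau$, the family
$\LL_t$ is defined and $\#\LL_t\le\delta e^{\beta t}$. Let $T$ be the
map induced by $g_\tau$ on $E$.

Label a point $x\in E$ by the pair $(n,L)$, where $n=n(x)$ and $L$ is
the first member of $\LL_{n\tau}$, in some fixed order, with $Tx=Lx$.
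Let $\PP$ be the partition according to labels. Give the label $(n,L)$
the weight
\[
q(n,L)=2^{-n}\delta^{-1}e^{-\beta n\tau}.
\]
The weights add up to at most $\sum_{n\ge1}2^{-n}=1$. By Jensen's
inequality and Kac's formula,
\begin{equation}
\label{labels}
H_{\eta_E}(\PP)\le-\int\log q\,d\eta_E
=\log\delta+\frac{\beta\tau+\log2}{\eta(E)}.
\end{equation}
Abramov's formula and Lemma \ref{linear} now give
\[
\tau h_\eta(\{g_t\})=\eta(E)\,h_{\eta_E}(T)
\le\beta\tau+\log2+\eta(E)\log\delta<\beta\tau,
\]
which proves the theorem. \qed

\section{The flow in period coordinates}
\label{cover}

In this section we lift the Teichm\"uller flow to a manifold on which it
is locally linear, and construct the boxes mentioned in the
Introduction.

\subsection{Charts and return matrices}

Let $X$ be the space of isomorphism classes of triples
$x=(\sigma,\omega,\ell)$. Here $(\sigma,\omega)$ is a differential of
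any area whose rescaling to area 1 lies in $\HH$, and $\ell$ is one of
the $2g-2+r$ germs of rightward horizontal rays issuing from its zeros.
An automorphism of $(\sigma,\omega)$ that preserves $\ell$ fixes it
pointwise, and so is the identity. This standard marking therefore
removes the orbifold points, and $X$ is a manifold (we do not need it to
be connected). The flow $\{g_t\}$ acts on $X$ by the same formula as on
$\HH$. It commutes with the continuous map $p:X\to\HH$ that forgets
$\ell$ and normalizes the area.

We recall the period coordinates; see, for example,
\cite[Section 2.2.1]{AGY}. Let $\Sigma$ be the set of zeros of $\omega$.
The space $V_x=H^1(S,\Sigma;\R)$ has dimension $d$. A basis of its
integer lattice, transported to nearby points, turns
$([\Re\omega],[\Im\omega])$ into a chart with values in
$\R^d\times\R^d$. Changes of chart are locally of the form
$(a,b)\mapsto(Ma,Mb)$ with $M\in GL(d,\Z)$, so Lebesgue measure in the
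charts defines a measure $m$ on $X$. By definition, $\mu_\kappa$ is
proportional to the image under $p$ of the restriction of $m$ to
$\{\text{area}\le1\}$. Since rescaling $\omega$ preserves $m$-null sets,
\begin{equation}
\label{null}
\mu_\kappa(A)=0\quad\Longrightarrow\quad m(p^{-1}A)=0.
\end{equation}

From now on a \emph{chart} is an open set $U\subset X$ identified by
period coordinates with a bounded open subset of $\R^{2d}$. In
particular $m(U)<\infty$. The flow does not change $(S,\Sigma)$, so it
identifies $V_x$ with $V_{g_tx}$. For $x\in U\cap g_{-t}U$, let
$M_t(x)\in GL(d,\Z)$ be the matrix of this identification in the bases
given by the chart. We call it the \emph{return matrix}. It is locally
constant on $U\cap g_{-t}U$, and
\begin{equation}
\label{matrix}
g_tx=\bigl(e^tM_t(x)a,\;e^{-t}M_t(x)b\bigr)\qquad\text{for }x=(a,b).
\end{equation}

For $u,v\in V_x$, consider the path $[0,1]\to X$ that starts at $x$ and
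has constant velocity $(u,v)$ in period coordinates. If this path
exists, we denote its endpoint by $x+(u,v)$. Being locally linear, $g_t$
takes such paths to such paths. So whenever $x+(u,v)$ exists,
\begin{equation}
\label{affine}
g_t\bigl(x+(u,v)\bigr)=g_tx+(e^tu,e^{-t}v).
\end{equation}

\subsection{Boxes and their volume}

For $u\in V_x$, set
\[
\|u\|_x=\sup_\gamma\frac{|u(\gamma)|}{|\int_\gamma\omega|},
\]
where $\gamma$ runs over the saddle connections of $\omega$. This is a
norm on $V_x$, and it depends continuously on $x$
\cite[Section 2.2.2]{AGY}. The map $g_t$ preserves the set of saddle
connections and changes their lengths by a factor between $e^{-|t|}$ and
$e^{|t|}$. Therefore
\begin{equation}
\label{norm}
\|u\|_{g_tx}\le e^{|t|}\|u\|_x,\qquad t\in\R.
\end{equation}

Given $\eps>0$ and $t\ge0$, let the \emph{box} $B_t(x)$ consist of all
points $x+(u,v)$ that exist and satisfy
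\[
\|e^tu\|_{g_tx}<\eps,\qquad\|v\|_x<\eps.
\]

\begin{lemma}
\label{follow}
If $0\le s\le t$, then $g_sB_t(x)\subset B_0(g_sx)$.
\end{lemma}

\begin{proof}
By (\ref{norm}), $\|e^su\|_{g_sx}\le\|e^tu\|_{g_tx}$ and
$\|e^{-s}v\|_{g_sx}\le\|v\|_x$. Now apply (\ref{affine}).
\end{proof}

Let $K$ be a compact subset of an open set $W\subset X$. We say that
$\eps$ is \emph{admissible for} $(K,W)$ if $x+(u,v)$ exists and lies in
$W$ whenever $x\in K$ and $\|u\|_x,\|v\|_x<\eps$. Every sufficiently
small $\eps$ is admissible. Indeed, $K$ is a finite union of compact
sets each lying in a chart inside $W$, and on each of these sets the
norms $\|\cdot\|_x$ are uniformly equivalent to the Euclidean norm.

\begin{proposition}
\label{volume}
Let $E$ be a compact subset of a chart $U$, and let $\eps$ be admissible
for $(E,U)$. There is $c>0$ such that, for all $t\ge0$ and
$x\in E\cap g_{-t}E$, the box $B_t(x)$ lies in $U\cap g_{-t}U$, the
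return matrix $M_t$ is constant on it, and
\[
m(B_t(x))\ge ce^{-dt}.
\]
\end{proposition}

\begin{proof}
Lemma \ref{follow} with $s=0$ and $s=t$ gives
$B_t(x)\subset U\cap g_{-t}U$. For $y\in E$, let $D_y\subset\R^d$ be the
ball $\{\|u\|_y<\eps\}$, written in the basis given by the chart. The
inequalities defining $B_t(x)$ imply $\|u\|_x,\|v\|_x<\eps$, by
(\ref{norm}). So the path from $x$ to $x+(u,v)$ exists and stays in $U$,
and in the chart its endpoint is the ordinary sum. Thus
\[
B_t(x)=x+\bigl(e^{-t}M_t(x)^{-1}D_{g_tx}\bigr)\times D_x.
\]
This set is convex, so the locally constant function $M_t$ is constant
on it. Since $|\det M_t(x)|=1$, its volume equals
$e^{-dt}\operatorname{vol}(D_{g_tx})\operatorname{vol}(D_x)$. Finally,
$\operatorname{vol}(D_y)$ is bounded away from zero on the compact set
$E$.
\end{proof}

\section{Counting return matrices. End of the proof of Theorem
\ref{maxentropy}}
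\label{count}

\begin{proposition}
\label{few}
Let $\eta$ be an ergodic $\{g_t\}$-invariant probability measure on $X$
with $p_*\eta\ne\mu_\kappa$. Then there are a chart $U$ and a compact
set $E\subset U$ with $\eta(E)>0$ such that $M_t$ takes $o(e^{dt})$
values on $E\cap g_{-t}E$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Some Borel set has smaller measure for $\mu_\kappa$ than for $p_*\eta$.
By outer regularity of $\mu_\kappa$, the same holds for some open set
$O\subset\HH$. Put $W=p^{-1}O$. By inner regularity of $\eta$, there are
a compact set $K\subset W$ and a number $\alpha$ with
\[
\mu_\kappa(O)<\alpha<\eta(K).
\]
Write $F_t(x,A)=\frac1t\int_0^t\mathbf 1_A(g_sx)\,ds$.

The ergodic theorem for $\eta$ gives $F_t(x,K)\to\eta(K)$ for
$\eta$-almost all $x$. Hence there are $t_0>0$, a chart $U$ and a
compact set $E\subset U$ with $\eta(E)>0$ such that
\begin{equation}
\label{often}
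F_t(x,K)\ge\alpha\qquad\text{for all }x\in E,\ t\ge t_0.
\end{equation}
The ergodic theorem for $\mu_\kappa$, together with (\ref{null}), gives
$F_t(y,W)\to\mu_\kappa(O)$ for $m$-almost all $y$. Since $m(U)<\infty$,
the sets
\[
Z_t=\{y\in U:F_t(y,W)\ge\alpha\}
\]
satisfy $m(Z_t)\to0$.

Fix $\eps$ admissible for both $(E,U)$ and $(K,W)$. Let $t\ge t_0$,
$x\in E\cap g_{-t}E$ and $y\in B_t(x)$. If $s\in[0,t]$ and $g_sx\in K$,
then $g_sy\in B_0(g_sx)\subset W$ by Lemma \ref{follow}. So
$F_t(y,W)\ge F_t(x,K)$, and (\ref{often}) shows that
$B_t(x)\subset Z_t$.

By Proposition \ref{volume}, these boxes have measure at least
$ce^{-dt}$, and points $x$ with different return matrices have disjoint
boxes. The number of values of $M_t$ on $E\cap g_{-t}E$ is therefore at
most $c^{-1}e^{dt}m(Z_t)=o(e^{dt})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxentropy}]
Suppose first that $\nu\ne\mu_\kappa$ is ergodic. Lift it to the
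area-one locus of $X$ by giving equal probabilities to all choices of
$\ell$. The lift is invariant, and almost all of its ergodic components
project to $\nu$, because $\nu$ is ergodic. Let $\eta$ be one of them.

By Proposition \ref{few} and (\ref{matrix}), Theorem \ref{main} applies
to $\eta$ with $\beta=d$. The family $\LL_t$ consists of the maps
$(a,b)\mapsto(e^tMa,e^{-t}Mb)$, where $M$ runs over the values of $M_t$
on $E\cap g_{-t}E$. Passing to a factor does not increase entropy, so
\[
h_\nu(\{g_t\})\le h_\eta(\{g_t\})<d=h_{\mu_\kappa}(\{g_t\}).
\]

For an arbitrary invariant $\nu\ne\mu_\kappa$, the ergodic components
other than $\mu_\kappa$ have positive total weight. Averaging the
entropies of the components gives $h_\nu(\{g_t\})<d$.
\end{proof}

\begin{remark}
\label{veechformula}
We quoted (\ref{entropy}) from \cite{veechteich}, but it also follows
from the estimates above. By Proposition \ref{volume}, for any compact
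subset $E$ of a chart $U$, the matrix $M_t$ takes at most
$c^{-1}m(U)e^{dt}$ values on $E\cap g_{-t}E$. Theorem \ref{main},
applied to an ergodic lift of $\mu_\kappa$ with any $\beta>d$, gives
$h_{\mu_\kappa}(\{g_t\})\le d$.

For the converse, take $\tau>0$ with $g_\tau$ ergodic for $\mu_\kappa$,
and a compact set $E\subset U\cap\{\text{area}\le1\}$ with $m(E)>0$. The
set $Y=\bigcup_{j\in\Z}g_{j\tau}E$ has finite measure. Let $\eta$ be the
normalized restriction of $m$ to $Y$, let $T$ be the map induced by
$g_\tau$ on $E$, and let $\PP$ be the partition of $E$ by the pair
$(n(x),M_{n(x)\tau}(x))$. The count above gives
$H_{\eta_E}(\PP)<\infty$, as in (\ref{labels}).

On an element of $\PP^j$ we have $T^j(a,b)=(e^tMa,e^{-t}Mb)$, where
$|\det M|=1$ and $t=\tau\sum_{i<j}n\circ T^i$. Both $e^tMa$ and $b$ lie
in a fixed bounded set, so this element has $\eta_E$-measure at most
$Ce^{-dt}$, with $C$ depending only on $U$ and $E$. Hence
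\[
H_{\eta_E}(\PP^j)\ge jd\tau\int n\,d\eta_E-\log C,
\]
and (\ref{kac}) yields $h_\eta(g_\tau)\ge d\tau$. The measure $p_*\eta$
is $g_\tau$-invariant and absolutely continuous with respect to
$\mu_\kappa$, so it equals $\mu_\kappa$. The area is invariant, and $p$
is at most $(2g-2+r)$-to-one on each of its level sets. By the
Abramov--Rokhlin formula \cite{AR}, $p$ therefore preserves entropy.
Thus $h_{\mu_\kappa}(\{g_t\})\ge d$.
\end{remark}

\end{document}
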